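\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title{Non-uniform projections of curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\dP}{\check{\mathbb P}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\begin{abstract}
A linear subspace of codimension two is called uniform for a projective curve if the projection of the curve from it has full symmetric monodromy group.
Pirola and Schlesinger proved that, over the complex numbers, the non-uniform subspaces have codimension at least two in the Grassmannian.
We determine when this remains true in positive characteristic, apart from some curves of degree four to six in characteristic at most five.
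It holds for all reflexive curves.
In every odd characteristic it fails for certain smooth space curves whose general projection is uniform, and we list these curves.
\end{abstract}
\maketitle

\section{Introduction}
In 2005, G. P. Pirola and E. Schlesinger \cite{ps} proved a strong form of the uniform position principle.
Let $C \subset \PP^r$ ($r \ge 2$) be an irreducible nondegenerate curve of degree $d \ge 3$ over an algebraically closed field $K$ of characteristic $p \ge 0$.
A linear subspace $L \subset \PP^r$ of codimension two is called {\it uniform} if the projection $\pi_L: C \dashrightarrow \PP^1$ is separable and its monodromy group $G_L$ is the full symmetric group of a general fiber.
We write $N(C)$ for the closure of the set of non-uniform subspaces in the Grassmannian.
The theorem of Pirola and Schlesinger says that $N(C)$ has codimension at least two if $K=\mathbb C$.
In particular, a complex plane curve has only finitely many non-uniform points.

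When $p>0$, the monodromy group $G(C) \subset S_d$ of a {\it general} projection has been studied by Ballico and Hefez \cite{bh1}, Rathmann \cite{rathmann} and Kadets \cite{kadets}.
Less is known about special projections.
Fukasawa and Hasegawa \cite{fh} classified the plane curves with infinitely many inner Galois points.
Recently, Asgarli, Dassarma, Ghioca, MacLean and Stokdyk \cite{adgms} showed that all but finitely many points lying {\it on} a reflexive plane curve are uniform, and applied this to a covering problem over finite fields.
The general problem is to {\it determine the curves with $G(C)=S_d$ for which the theorem of Pirola and Schlesinger holds}.
(If $G(C) \ne S_d$, then $N(C)$ is the whole Grassmannian.)

Our answer is given in terms of the dual hypersurface $C^* \subset \dP^r$.
For a linear subspace $L \subset \PP^r$, let $L^* \subset \dP^r$ be the set of hyperplanes containing $L$.
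Let $n(C)$ be the degree of the map from the conormal variety of $C$ onto $C^*$.
For $Q \in C$, we put
$$ \delta_Q=\sum_x \min_i {\rm ord}_x(dz_i), $$
where $x$ runs over the branches at $Q$ and $z_1, \ldots, z_r$ are affine coordinates at $Q$.
Thus $\delta_Q=0$ if $Q$ is a smooth point.
Let $\Delta(C)$ be the union of the components of odd multiplicity in the divisor
$$ B(C)=n(C)\,C^*+\sum_{Q \in C} \delta_Q\, Q^*. $$

\begin{theorem} \label{main}
Assume that $p \ne 2$ and $G(C)=S_d$.
If $4 \le d \le 6$, assume also that $C$ is not strange.
Then $N(C)$ has codimension at least two, except in the following cases:
\begin{itemize}
\item[(1)] $\Delta(C)=C^*$ and $C^*$ is a quadric.
\item[(2)] $\Delta(C)=Q_1^* \cup \cdots \cup Q_m^*$ with $m \ge 2$, and $Q_1, \ldots, Q_m$ lie on a line $M$.
\end{itemize}
In each of these cases $N(C)$ contains exactly one irreducible divisor.
It consists of the subspaces $L$ such that $L^*$ is tangent to $C^*$ in case {\rm (1)}, and of those meeting $M$ in case {\rm (2)}.
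If $d \ge 5$, its general member has monodromy group $A_d$.
\end{theorem}

For every odd prime $p$, both cases occur for curves which are not strange (Examples \ref{ex1} and \ref{ex2}).
Neither occurs for reflexive curves, so we obtain the following, with no assumption on the singularities.

\begin{corollary} \label{reflexive}
If $C$ is reflexive (for example, if $p>d$), then $N(C)$ has codimension at least two.
\end{corollary}

For smooth curves there is exactly one family of exceptions.

\begin{corollary} \label{smooth}
Let $C$ be smooth with $G(C)=S_d$.
If $p=2$, assume that $d \ge 7$.
Then $N(C)$ contains a divisor if and only if $p>2$, $r=3$ and $C$ is projectively equivalent to the image of
$$ \PP^1 \rightarrow \PP^3; \ t \mapsto (1:t:R(t^p):tR(t^p)) $$
for a rational function $R$ of odd degree.
\end{corollary}

These results come from the following theorem on plane curves, which includes characteristic two.
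For an irreducible curve $D \subset \PP^2$ and a separable covering $D' \rightarrow D$ by a smooth irreducible projective curve, let $F_{D'}$ be the function field of the incidence surface
$$ I_{D'}=\{(x, \ell) \in D' \times \dP^2 \mid \text{the image of $x$ lies on $\ell$}\}. $$
It is an extension of $F=K(\dP^2)$.
For the normalization of $D$ we write $F_D$.
The group $G(C)$ is the Galois group of the Galois closure of $F_C/F$.
When $G(C)=S_d$, we denote by $F_{\rm sgn}$ the quadratic extension of $F$ fixed by $A_d$.

\begin{theorem} \label{plane}
Let $C \subset \PP^2$ satisfy $G(C)=S_d$.
If $4 \le d \le 6$, assume that $p \ne 2$ and $C$ is not strange.
Then $C$ has infinitely many non-uniform points if and only if $F_{\rm sgn}$ is $F$-isomorphic to one of the following fields:
\begin{itemize}
\item[(1)] $F_D$, where $D$ is a smooth conic.
\item[(2)] $F_{D'}$, where $D'$ is a separable double covering of a line $D$.
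\end{itemize}
In that case $N(C)$ is the union of $D$ and a finite set.
If moreover $d \ge 5$, then $G_P=A_d$ for a general point $P \in D$.
\end{theorem}

The curves which we leave untreated have degree $4$, $5$ or $6$ and are strange or defined in characteristic two.
They exist only for $p \in \{2,3,5\}$.

The proof in \cite{ps} uses Zariski's theorem on fundamental groups to confine the non-uniform points to $C$ and finitely many lines.
Case (1) shows that this step is false when $p>0$.
We replace it by a description of the subfields of $F_{D'}$ (Lemma \ref{subfields}).
It implies that a nonlinear curve of non-uniform points gives a second doubly transitive action of $G(C)$, and no analysis of wild ramification is needed.

\section{Preliminaries}
Let $\hat{C}$ be the normalization of $C$.
The curve $C$ is {\it strange} if all its tangent lines pass through one point, or equivalently, if $C^*$ is a hyperplane.
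It is {\it reflexive} if the map from the conormal variety onto $C^*$ is separable.
In that case $p \ne 2$, $n(C)=1$ and $C^{**}=C$ (see \cite{kleiman}), and $G(C)=S_d$ (see \cite{bh1, rathmann}).

Let $I_C \subset \hat{C} \times \dP^r$ be the incidence variety, which is a $\PP^{r-1}$-bundle over $\hat{C}$.
The projection $\pi: I_C \rightarrow \dP^r$ is finite and flat of degree $d$.
It is separable, because a general hyperplane meets $C$ transversally.
Let $U \subset \dP^r$ be the largest open set over which $\pi$ is \'etale, and let $W \rightarrow U$ be the $S_d$-torsor of orderings of the fibers of $\pi$.
By Bertini's theorem \cite[Th\'eor\`eme 6.3]{jouanolou}, the monodromy group of $\pi$ does not change under restriction to a general linear subspace of positive dimension.
Hence it is $G(C)$, and $W$ is irreducible if and only if $G(C)=S_d$.

Outside a subset of codimension two in the Grassmannian, the line $L^*$ meets $U$, and $L$ either is disjoint from $C$ or meets $C$ in one reduced smooth point.
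In the first case, $\pi_L$ is the restriction of $\pi$ over $L^*$.
In the second, this restriction is the union of $\pi_L$ and a section, and we regard $G_L$ as a subgroup of $S_{d-1} \subset S_d$.
In both cases the index $(S_d:G_L)$ is the number of irreducible components of $W$ over $L^* \cap U$.
This number is a constructible function of $L$ by \cite[9.7.8]{ega}.
Therefore, if $G(C)=S_d$, then $N(C)$ is a proper closed subset, and it contains an irreducible divisor $\mathcal D$ if and only if a general member of $\mathcal D$ is non-uniform.

The following is the form taken by \cite[Proposition 2.7]{ps} in arbitrary characteristic.

\begin{lemma} \label{discriminant}
The discriminant divisor of $\pi$ is $B(C)$.
If $p \ne 2$, then $G(C) \not\subset A_d$ if and only if $\Delta(C) \ne \emptyset$.
In that case $\Delta(C)$ has even degree, and the sign character defines the double covering of $\dP^r$ branched along $\Delta(C)$.
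\end{lemma}

\begin{proof}
Let $t$ be a local parameter at $x \in \hat{C}$ and write the branch as $(1:z_1(t):\cdots:z_r(t))$.
Near the fiber over $x$, we take $(t, (a_1:\cdots:a_r))$ as coordinates on $I_C$.
Then $\pi$ is given by $a_0=-\sum a_iz_i(t)$, and its Jacobian is, up to sign,
$$ \sum a_iz_i'(t)=t^{\delta}\sum a_iw_i(t), \qquad \delta=\min_i {\rm ord}_x(dz_i), $$
where some $w_i(0) \ne 0$.
The equation $\sum a_iw_i(t)=0$ defines a $\PP^{r-2}$-bundle over $\hat{C}$, which is birational to the conormal variety.
The discriminant divisor is the direct image of the ramification divisor, so it is equal to $B(C)$.

If $p \ne 2$, the fixed field of $G(C) \cap A_d$ is generated by the square root of the discriminant of $K(I_C)/K(\dP^r)$.
This discriminant is a rational function whose divisor is congruent to $B(C)$ modulo two.
The remaining assertions follow.
\end{proof}

The next two facts are used only for $d \le 6$.
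For the first, see \cite{hk, kleiman}.
The second is due to Ballico and Hefez \cite{bh2}; see \cite{fukasawa} for the parametrization.

\begin{fact} \label{tangent}
Let $p \ne 2$ and let $C$ be a plane curve which is not strange.
A general tangent line cuts out on $\hat{C}$ a divisor
$$ \mu(x_1+\cdots+x_s)+y_1+\cdots+y_{d-s\mu} $$
with distinct points $x_i, y_j$.
If $C$ is reflexive, then $(\mu, s)=(2,1)$.
Otherwise $\mu$ is the inseparable degree of the Gauss map, and is a positive power of $p$.
\end{fact}

\begin{fact} \label{ballico-hefez}
Let $q$ be a power of an odd prime $p$.
Let $C$ be a plane curve of degree $q+1$ which is not strange and whose Gauss map has inseparable degree $q$.
Then $C$ is projectively equivalent to the Fermat curve or to the curve parametrized by $t \mapsto (1:(1+t)^{q+1}:t^{q+1})$.
\end{fact}

We need two classical results on permutation groups (see \cite[Section 3.3]{dm}).

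\begin{fact}[Jordan, Bochert] \label{groups}
Let $H \subset S_d$ be a primitive subgroup which does not contain $A_d$.
\begin{itemize}
\item[(1)] The group $H$ contains neither a transposition nor a $3$-cycle.
\item[(2)] The index of $H$ is at least $\lfloor (d+1)/2 \rfloor!$.
\end{itemize}
\end{fact}

The following is part of a theorem of Kadets \cite{kadets}.
It depends on the classification of finite simple groups, and we use it only in the examples.

\begin{fact} \label{kadets}
Let $p>2$ and $r \ge 3$, and assume that $C$ is not strange.
Then $G(C) \supset A_d$, unless $C$ is projectively equivalent to the curve $t \mapsto (1:t:t^q:t^{q+1})$ for a power $q$ of $p$.
For that curve, $G(C)={\rm PGL}(2,q)$.
\end{fact}

\section{Preliminary propositions on non-uniform points}
In Sections 3--5, $C$ is a plane curve with $G(C)=S_d$.
We fix an algebraic closure $\overline{F}$ of $F=K(\dP^2)$, and let $\Omega \subset \overline{F}$ be the Galois closure of $F_C/F$.
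Thus $\Omega=K(W)$.

Let $D \subset \PP^2$ be any irreducible curve.
The extension $F_D/F$ is separable of degree $\deg D$.
Since $I_D$ is ruled over the normalization of $D$, we have $F_D=K(D)(u)$ for a transcendental element $u$, and $F_{D'}=K(D')(u)$ for each covering $D' \rightarrow D$.
We put
$$ E_D=K(D)^{\rm sep}(u)=\bigcup_{D'} F_{D'} $$
and choose an $F$-embedding of $E_D$ in $\overline{F}$.
Note that $E_D/F_D$ is a Galois extension, with the same group as $K(D)^{\rm sep}/K(D)$.
The proof of the next lemma extends the usual proof of double transitivity in the uniform position principle \cite{harris}.

\begin{lemma} \label{subfields}
Let $F'$ be a finite extension of $F$ contained in $E_D$.
If $F' \ne F$, then $F' \supset F_D$, and $F'=F_{D'}$ for a separable covering $D' \rightarrow D$.
\end{lemma}

\begin{proof}
The last assertion follows from the inclusion $F' \supset F_D$ by Galois theory.
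If $D$ is a line, then $F_D=F$ and the inclusion is clear.
Let $\deg D \ge 2$, and take a covering $Y \rightarrow D$ with $F' \subset F_Y$.
The $F$-embeddings of $F_Y$ in $\overline{F}$ correspond to the geometric points of $Y$ over the generic line.
Call an ordered pair of embeddings {\it separated} if their restrictions to $F_D$ are different.

The separated pairs form the geometric generic fiber, over $\dP^2$, of the variety of triples $(x, y, \ell)$ such that $x, y \in Y$ have distinct images in $\PP^2$ and both images lie on $\ell$.
This variety is an open subset of $Y \times Y$, so it is irreducible.
Hence the absolute Galois group of $F$ acts transitively on the separated pairs.

Suppose that $F' \not\supset F_D$.
Then some separated pair agrees on $F'$, and so every separated pair does.
Since $\deg D \ge 2$, two embeddings which are not separated are both separated from a third one.
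Therefore all embeddings agree on $F'$, which means that $F'=F$.
\end{proof}

We put $H_D=\Gal(\Omega/\Omega \cap E_D) \subset S_d$.

\begin{lemma} \label{generic}
For a general point $P \in D$, the group $G_P$ is conjugate to $H_D$ in $S_d$.
In particular, $H_D$ is transitive if $D \ne C$.
\end{lemma}

\begin{proof}
The pencil of lines through the geometric generic point of $D$ has function field $\overline{K(D)}(u)$, which is purely inseparable over $E_D$.
Since $\Omega/F$ is Galois, the restriction of $W$ over this pencil has $[\Omega \cap E_D:F]=(S_d:H_D)$ components.
By \cite[9.7.8]{ega}, we have $(S_d:G_P)=(S_d:H_D)$ for general $P \in D$.
On the other hand, $\Omega \cap E_D \subset F_Y$ for some covering $Y \rightarrow D$.
This gives a rational map $I_Y \dashrightarrow W/H_D$ over $\dP^2$.
Its restriction to a general fiber of $I_Y \rightarrow Y$ is a rational section of $W/H_D$ over $P^*$.
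Hence $G_P$ is contained in a conjugate of $H_D$.
\end{proof}

For $D=C$ and for lines $D$, we use normality of the monodromy group as in \cite[Section 3]{ps}.
The argument there also needs a simple tangent line, which may not exist here.
Lemma \ref{subfields} takes its place.

\begin{proposition} \label{inner}
A general point of $C$ is uniform.
\end{proposition}

\begin{proof}
Both $\Omega$ and $E_C$ are Galois extensions of $F_C$.
Hence $H_C$ is normal in $\Gal(\Omega/F_C)=S_{d-1}$.
If $H_C \ne S_{d-1}$, then $H_C$ consists of even permutations, so $F_{\rm sgn} \subset E_C$.
Lemma \ref{subfields} gives $F_{\rm sgn} \supset F_C$, which is impossible for $d \ge 3$.
\end{proof}

\begin{proposition} \label{sign}
We have $H_D \subset A_d$ if and only if $D$ is as in Theorem \ref{plane}{\rm (1)} or {\rm (2)}.
There is at most one such curve $D$, and it satisfies $H_D=A_d$ if $d \ge 5$.
\end{proposition}

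\begin{proof}
The inclusion $H_D \subset A_d$ means that $F_{\rm sgn} \subset E_D$.
By Lemma \ref{subfields}, it holds if and only if $F_{\rm sgn}=F_{D'}$ for some $D' \rightarrow D$.
As $[F_{D'}:F]=\deg D \cdot \deg (D' \rightarrow D)$, we obtain the first assertion.

Assume that $F_{\rm sgn}=F_{D'}$.
Then $W/A_d$ and $I_{D'}$ are isomorphic over a dense open subset of $\dP^2$, and this subset meets $P^*$ for all but finitely many $P$.
If $P \notin D$, the inverse image of $P^*$ in $I_{D'}$ is isomorphic to the irreducible curve $D'$.
Thus $G_P \not\subset A_d$ for all but finitely many $P \notin D$, which proves the uniqueness.

Finally, $H_D$ is a transitive normal subgroup of $\Gal(\Omega/F_D)$, and the latter group is $A_d$ or $S_d$.
Hence $H_D=A_d$ if $d \ge 5$.
\end{proof}

\begin{proposition} \label{second action}
Assume that $D \ne C$, $H_D \ne S_d$ and $H_D \not\subset A_d$.
Then $H_D$ is contained in a transitive subgroup $H \subset S_d$ such that $H \not\supset A_d$ and $S_d$ acts doubly transitively on the set of cosets $S_d/H$.
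\end{proposition}

\begin{proof}
If $D$ were a line, then $E_D/F$ would be Galois.
Then $H_D$ would be a proper normal subgroup of $S_d$, and so contained in $A_d$.
Hence $\deg D \ge 2$.
Since $\Omega \cap E_D \ne F$, Lemma \ref{subfields} shows that $F_D \subset \Omega \cap E_D$.
Let $H=\Gal(\Omega/F_D)$.
This is a proper subgroup containing $H_D$, so it is transitive and does not contain $A_d$.
Its cosets correspond to the $F$-embeddings of $F_D$.
The action on them is doubly transitive, by the proof of Lemma \ref{subfields} with $Y$ the normalization of $D$.
\end{proof}

By Propositions \ref{inner}--\ref{second action}, Theorem \ref{plane} follows once we show that no curve $D$ satisfies the assumptions of Proposition \ref{second action}.
This is clear for $d=3$, since every transitive subgroup of $S_3$ contains $A_3$.
In Sections 4 and 5, we suppose that $D$ and $H$ are as in that proposition and derive a contradiction.
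We put $e=(S_d:H)$.

\section{The case where $d \ge 7$}
The nonexistence of $H$ is a classical fact, which goes back to Maillet.
We include a short proof.

A transposition acts nontrivially on $S_d/H$, since the transpositions are conjugate and generate $S_d$.
By double transitivity, a given coset is sent to each of the other $e-1$ cosets by the same positive number of transpositions.
Therefore
\begin{equation} \label{index}
e \le \binom{d}{2}+1.
\end{equation}

Assume that $H$ is primitive.
Fact \ref{groups}(2) contradicts (\ref{index}) unless $d=8$, where it gives $e \ge 24$.
By Fact \ref{groups}(1), a transposition fixes no coset.
Hence, for $d=8$, the number $e$ is even and $e-1$ divides $\binom{8}{2}=28$.
This is incompatible with $e \ge 24$.

Assume that $H$ is imprimitive, with blocks of size $a$.
Then $d \ge 8$, and $e$ is at least the number of partitions of a set of $d$ elements into blocks of size $a$.
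This number is at least
$$ (d-1)(d-3), \qquad \binom{d-1}{2}\binom{d-4}{2}, \qquad \binom{d-1}{3} $$
for $a=2$, $a=3$ and $4 \le a \le d/2$, respectively.
Each of these bounds contradicts (\ref{index}).

\section{The case where $4 \le d \le 6$}
In this section $p \ne 2$ and $C$ is not strange.
The subgroup $H$ is maximal, because the action on its cosets is doubly transitive.

\subsection{The case where $H$ is imprimitive}
By maximality, $H$ is the full stabilizer of a partition.
The group $S_6$ is not doubly transitive on the $15$ partitions into three pairs, since $15 \cdot 14$ does not divide $720$.
Hence the partition has two blocks.
For a general point $P \in D$, the projection $\pi_P$ then factors through a double covering of $\PP^1$, and this covering has at least two branch points.
So $P$ lies on at least two lines which cut out on $\hat{C}$ a divisor with even multiplicities only.
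Call such a line {\it even}.

Every even line belongs to the support of $B(C)$.
A general tangent line is not even, by Fact \ref{tangent}.
A general line through a given point $Q \in C$ is not even, because $\pi_Q$ is separable.
Hence there are only finitely many even lines, and only finitely many points lie on two of them.
This is a contradiction.

\subsection{The case where $H$ is primitive}
Every tangent line meets $D$, and only finitely many tangent lines pass through a given point.
Hence infinitely many points of $D$ lie on a tangent line $\ell$ as in Fact \ref{tangent}.
We choose such a point $P \notin C$ for which Lemma \ref{generic} holds.
An inertia group of $\pi_P$ over $\ell$ has $s$ orbits of length $\mu$ and fixes the other $d-s\mu$ letters.
If $s=1$ and $\mu \le 3$, it contains a transposition or a $3$-cycle, contrary to Fact \ref{groups}(1).
As $d \le 6$, there remain two possibilities:
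\begin{itemize}
\item[(i)] $p$ divides $\mu$ and $s\mu=d$.
\item[(ii)] $p=\mu=5$ and $d=6$.
\end{itemize}

In case (i), a general tangent line $\ell$ cuts out a divisor $pA_\ell$.
The classes of the divisors $A_\ell$ differ by elements of the finite group ${\rm Pic}(\hat{C})[p]$, so infinitely many of them coincide.
Since $C^*$ is not a line, we can find three non-concurrent tangent lines $\ell_0, \ell_1, \ell_2$ with the same class.
The ratios $\ell_1/\ell_0$ and $\ell_2/\ell_0$ of their equations are then $p$-th powers in $K(C)$.
This is impossible, because they generate $K(C)$ over $K$.

In case (ii), we apply Fact \ref{ballico-hefez}.
For either curve, the generic line section is given by an equation
$$ \alpha t^6+\beta t^5+\gamma t+\varepsilon=0 $$
over $F$, where $t$ is a coordinate on the line or on the normalization.
This equation is separable, so $\alpha\varepsilon \ne \beta\gamma$.
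On its roots, the map $t \mapsto t^5$ agrees with the M\"obius transformation $t \mapsto -(\gamma t+\varepsilon)/(\alpha t+\beta)$.
Hence all cross-ratios of the roots lie in $\mathbb F_5$, and an element of $G(C)$ fixing three roots fixes all of them.
This contradicts $G(C)=S_6$, and the proof of Theorem \ref{plane} is complete.

\section{The case where $r$ is arbitrary}
In this section we prove Theorem \ref{main}.
The reduction to plane curves follows \cite[Section 3]{ps}, and is valid in every characteristic.

Assume that $G(C)=S_d$.
Let $\Lambda \subset \PP^r$ be a general linear subspace of codimension three (empty if $r=2$), and let $C_\Lambda \subset \PP^2$ be the image of $C$ under the projection from $\Lambda$.
The subspace $\Lambda$ misses the closure of the union of the tangent lines, and also the cone over $C$ with vertex at a fixed smooth point of $C$.
Hence $C \rightarrow C_\Lambda$ is birational and $\deg C_\Lambda=d$.
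The covering $I_{C_\Lambda} \rightarrow \dP^2$ is the restriction of $\pi$ over the plane $\Lambda^*$.
By Bertini's theorem and Lemma \ref{discriminant}, we have $G(C_\Lambda)=S_d$ and
\begin{equation} \label{restriction}
C_\Lambda^*=C^* \cap \Lambda^*, \qquad B(C_\Lambda)=B(C)|_{\Lambda^*}, \qquad \Delta(C_\Lambda)=\Delta(C) \cap \Lambda^*.
\end{equation}
In particular, $C_\Lambda$ is strange if and only if $C$ is.

We identify the plane of $C_\Lambda$ with the subvariety $\sigma_\Lambda=\{L \mid L \supset \Lambda\}$ of the Grassmannian.
A subspace $L \in \sigma_\Lambda$ is uniform for $C$ if and only if it is a uniform point for $C_\Lambda$.
Every nonzero effective divisor on the Grassmannian is ample, so it meets $\sigma_\Lambda$ in a curve.
A given closed subset of codimension two meets $\sigma_\Lambda$ in a finite set, by a dimension count.
We obtain the following.

\begin{lemma} \label{reduction}
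Each irreducible divisor contained in $N(C)$ meets $\sigma_\Lambda$ in a curve contained in $N(C_\Lambda)$.
Distinct divisors give curves without common components.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
First let $r=2$.
Since $p \ne 2$, a quadratic extension of $F$ is determined by its branch curve.
The branch curve of $F_{\rm sgn}$ is $\Delta(C)$, by Lemma \ref{discriminant}.
For a smooth conic $D$, the branch curve of $F_D$ is the dual conic.
For a double covering $D'$ of a line $D$ with branch points $Q_1, \ldots, Q_m$, the branch curve of $F_{D'}$ is $Q_1^* \cup \cdots \cup Q_m^*$.
Every nonempty finite subset of $D$ of even cardinality is such a set of branch points.
As $C^*$ is the only possible nonlinear component of $\Delta(C)$, the assertion follows from Theorem \ref{plane}.

Now let $r$ be arbitrary.
A general plane section of an irreducible hypersurface is irreducible of the same degree.
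Three independent linear forms remain independent on a general plane.
Hence, by (\ref{restriction}), $C$ satisfies (1) or (2) if and only if $C_\Lambda$ does.
By Lemma \ref{reduction} and the case $r=2$, the set $N(C)$ contains at most one irreducible divisor, and contains none unless (1) or (2) holds.

Assume that (1) or (2) holds, and let $\mathcal D$ be the divisor described in the theorem.
Then $\mathcal D \cap \sigma_\Lambda$ is the conic or the line $D \subset N(C_\Lambda)$.
Since $\Lambda$ is general, every dense open subset of $\mathcal D$ fixed in advance contains all but finitely many points of $D$.
By constructibility, a general $L \in \mathcal D$ is disjoint from $C$ and the index $(S_d:G_L)$ equals that at a general point of $D$.
This index is greater than one, and is equal to two if $d \ge 5$.
\end{proof}

\section{The case where $C^*$ is a quadric}
To prove the corollaries and to construct examples, we describe the curves whose dual hypersurface has degree two.

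\begin{proposition} \label{quadric}
Assume that $p \ne 2$ and that $C^*$ is a quadric.
Then $p>0$ and $r \le 3$.
There are functions $x, y \in K(C)$, with $y$ nonconstant and $dy=0$, such that $C$ is given in suitable coordinates by
$$ (1:x+y:xy) \quad \text{if } r=2, \qquad (1:x:y:xy) \quad \text{if } r=3. $$
Furthermore, $n(C)=\deg y$.
Conversely, if a nondegenerate curve in $\PP^3$ is given in this way, then it is not strange and its dual is a quadric.
\end{proposition}

\begin{proof}
For each tangent line $T$ of $C$, the irreducible quadric $C^*$ contains the $(r-2)$-plane $T^*$.
Suppose that $C^*$ has a singular point $v$.
The span of $v$ and $T^*$ lies in $C^*$, so $v \in T^*$.
Then the hyperplane $v$ contains all tangent lines of $C$, which is impossible.
Thus $C^*$ is smooth.
As it contains an $(r-2)$-plane, we have $r \le 3$.

Let $r=2$.
We choose coordinates so that $C^*$ consists of the lines $y^2X_0-yX_1+X_2=0$, where $y \in \PP^1$.
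The Gauss map defines a function $y \in K(C)$ of degree $n(C)$, and we put $x=X_1/X_0-y$.
Then $X_2/X_0=xy$.
Since $C$ is not a conic, it is not reflexive.
Hence $dy=0$.

Let $r=3$.
The tangent lines of $C$ lie on the smooth quadric $S \cong \PP^1 \times \PP^1$ dual to $C^*$.
They form an irreducible family, so they belong to one ruling, say to the fibers of $y$.
Hence $C \subset S$ and $dy=0$.

Conversely, if $C \subset S$ and $dy=0$, then the tangent lines are fibers of $y$.
These are pairwise disjoint, so $C$ is not strange.
The planes containing them are the tangent planes of $S$, and each tangent plane contains exactly one of them.
Thus $C^*=S^*$ is a $\PP^1$-bundle over the $y$-line, and the conormal variety is birational to its pull-back by $y: \hat{C} \rightarrow \PP^1$.
Therefore $n(C)=\deg y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reflexive}]
We have $p \ne 2$, $G(C)=S_d$ and $n(C)=1$, and $C$ is not strange.
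Hence $\Delta(C)$ contains the nonlinear component $C^*$.
This component is not a quadric, since otherwise $p$ would divide $n(C)$ by Proposition \ref{quadric}.
The assertion follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
A smooth curve of degree at least three is not strange \cite[IV. Theorem 3.9]{hartshorne}, and it satisfies $B(C)=n(C)C^*$.

Let $p \ne 2$.
By Lemma \ref{discriminant}, $n(C)$ is odd and $\Delta(C)=C^*$.
By Theorem \ref{main}, $N(C)$ contains a divisor if and only if $C^*$ is a quadric.
Assume that this is so, and take $x, y$ as in Proposition \ref{quadric}.
The embedding of $C$ factors through the morphism $(x, y): C \rightarrow \PP^1 \times \PP^1$, which is therefore unramified.
As $dy=0$, the morphism $x: C \rightarrow \PP^1$ is \'etale, and hence an isomorphism.
A smooth plane curve of degree at least three is not rational, so $r=3$.
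We have $y=R(x^p)$ for a rational function $R$, and $n(C)=p\deg R$ is odd.
The converse follows from the last assertion of Proposition \ref{quadric}.

Let $p=2$, and suppose that $N(C)$ contains a divisor.
By Lemma \ref{reduction} and Theorem \ref{plane}, the field $F_{\rm sgn}$ of $C_\Lambda$ comes from a conic or from a double covering of a line.
In both cases it is unramified outside a finite union $Z$ of lines in $\dP^2$, because conics are strange in characteristic two.
By (\ref{restriction}), it is also unramified outside the irreducible nonlinear curve $C_\Lambda^*$.
A general line of $\dP^2$ avoids the finite set $Z \cap C_\Lambda^*$.
Over this line we obtain a connected \'etale double covering of $\PP^1$, which does not exist.
\end{proof}

\begin{example} \label{ex1}
Let $p>2$ and let $n$ be an odd multiple of $p$.
The image $C$ of
$$ t \mapsto (1:t:t^n:t^{n+1}) $$
is a smooth curve of degree $d=n+1$.
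By Proposition \ref{quadric}, $C^*$ is a quadric and $B(C)=nC^*$.
If $n$ is not a power of $p$, then $G(C)=S_d$ by Fact \ref{kadets} and Lemma \ref{discriminant}.
The same holds for $n=p=3$, since ${\rm PGL}(2,3)=S_4$.
These curves are in case (1) of Theorem \ref{main}.
A general plane projection of such a curve has a conic of non-uniform points.
\end{example}

\begin{example} \label{ex2}
Let $p>2$, $x=t^2$ and $y=(t^2+t)^p$.
Since $y \notin K(t^2)$, the map $t \mapsto (1:x:y:xy)$ is birational onto a nondegenerate curve $C \subset \PP^3$ of degree $d=2p+2$.
By Proposition \ref{quadric}, $C$ is not strange and $n(C)=2p$.
The only points with $\delta_Q \ne 0$ are the images $Q_0$ and $Q_\infty$ of $t=0$ and $t=\infty$, and $\delta_Q=1$ at both.
Hence $\Delta(C)=Q_0^* \cup Q_\infty^*$.
As $C$ is singular, it is not the exceptional curve of Fact \ref{kadets}, and $G(C)=S_d$ by Lemma \ref{discriminant}.
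This curve is in case (2) of Theorem \ref{main}.
A general line meeting $\overline{Q_0Q_\infty}$ has monodromy group $A_d$.
\end{example}

\end{document}
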